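\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\br{{\bf r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Eigenvectors of power-compact homogeneous order-preserving maps by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thieme proved that the cone spectral radius, if positive, is an eigenvalue for a class of order-bounded homogeneous order-preserving maps with compact square. We give a short proof that uses only monotone iteration and convergent subsequences. It needs no fixed point theorem, order bound, normality or completeness, and it applies to every continuous homogeneous order-preserving map with a compact power.
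\end{abstract}

\section{Introduction}

By the Krein-Rutman theorem \cite{KrRu}, the spectral radius of a compact positive linear map on a Banach space with total cone is either zero or an eigenvalue with a positive eigenvector. It is enough that some power be compact: if $B^m v = v$, then $v + Bv + \cdots + B^{m-1}v$ is fixed by $B$. This observation depends on additivity. What can take its place if $B$ is only homogeneous and order preserving, as it is in population models with two sexes?

\subsection{Cones and homogeneous maps}

Throughout, $X$ is a real normed vector space with a {\em cone} $X_+$. This is a closed convex set with $\R_+ X_+ \subseteq X_+$ and $X_+ \cap (-X_+) = \{0\}$. We write $x \le y$ if $y - x \in X_+$, and we set
\[
U = \{x \in X_+;\ \|x\| \le 1\}.
\]
A map $B: X_+ \to X_+$ is {\em homogeneous} if $B(tx) = tBx$ for all $t \ge 0$, and {\em order preserving} if $x \le y$ implies $Bx \le By$. It is {\em compact} if the images of bounded sets have compact closure.

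If $B$ is homogeneous and continuous, then $\|B\|_+ = \sup_{x \in U}\|Bx\|$ is finite. The {\em cone spectral radius} of $B$ is
\begin{equation}
\label{eq:radius}
\br_+(B) = \inf_{n \in \N} \|B^n\|_+^{1/n} = \lim_{n \to \infty} \|B^n\|_+^{1/n}.
\end{equation}
A vector $x \in X_+ \setminus \{0\}$ with $Bx \ge \mu x$, $\mu > 0$, is called a {\em lower eigenvector}.

\subsection{The eigenvector theorem}

The main result of \cite{Thi13} reads as follows.

\begin{theorem}[{Thieme \cite[Thm.7.1]{Thi13}}]
\label{re:thieme}
Suppose that $X_+$ is normal or $X$ is complete, and that $B: X_+ \to X_+$ is continuous, homogeneous and order preserving with $\br_+(B) > 0$. Suppose further that $B$ takes its values in a subspace $Y$ of $X$ with its own norm $\|\cdot\|_Y$, and that
\begin{itemize}
\item[(i)] $B(U)$ is bounded in $\|\cdot\|_Y$;
\item[(ii)] $B$ is compact as a map from $(X_+ \cap Y, \|\cdot\|_Y)$ to $(X_+, \|\cdot\|)$;
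\item[(iii)] for some $c > 0$ and nonzero $u \in X_+ \cap Y$, $Bx \le c\|x\|u$ for all $x \in X_+$.
\end{itemize}
Then $Bv = \br_+(B)v$ for some $v \in X_+ \cap Y$ with $\|v\| = 1$.
\end{theorem}

We prove a stronger statement.

\begin{theorem}
\label{re:main}
Let $B: X_+ \to X_+$ be continuous, homogeneous and order preserving with $\br_+(B) > 0$. If $B^m$ is compact for some $m \in \N$, then $Bv = \br_+(B)v$ for some $v \in X_+$ with $\|v\| = 1$.
\end{theorem}

Theorem \ref{re:thieme} follows at once. By (i) and (ii), $B^2$ is compact, and the eigenvector $v = Bv/\br_+(B)$ lies in $Y$. Neither (iii) nor normality nor completeness is used.

\subsection{Earlier work and the idea of the proof}

For compact $B$ and Banach spaces, Theorem \ref{re:main} is due to Nussbaum \cite{Nus81}, who used the fixed point index; see also \cite{LeNu}. Mallet-Paret and Nussbaum \cite[Thm.3.1]{MPNu02} obtained eigenvectors of powers of $B$ under weaker compactness assumptions. Akian, Gaubert and Nussbaum \cite[Thm.1.1]{AGN} obtained an eigenvector of $B$ itself if the cone is normal and solid and $B$ is uniformly continuous on bounded sets.

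Thieme's proof of Theorem \ref{re:thieme} adds a small rank-one term to $B$ and applies the Krein-Rutman theorem for compact homogeneous maps to the square of the perturbed map. A uniqueness argument, based on (iii) and strict monotonicity, then leads from the square to the perturbed map, and comparison of spectral radii controls the limit. His later treatment \cite{Thi17} uses Hilbert's projective metric, order bounds and uniform continuity. Whether a compact power alone suffices is posed as an open problem in \cite[Sec.1]{Thi14}, and we know of no earlier solution.

Our proof needs neither the theorem for compact maps nor uniqueness, because it works with inequalities until the last step. Let $\br_+(B) = 1$. Monotone iteration gives $v \ne 0$ with $B^m v \ge v$. Iterating $x \mapsto Bx + v + Bv + \cdots + B^{m-1}v$ then gives lower eigenvectors of $B$ with $\mu$ close to $1$ (Section \ref{sec:lower}). From their orbits we extract a bounded increasing orbit, which converges to a fixed point (Section \ref{sec:eigen}).

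Several ingredients are old. Perturbation by a small positive vector goes back to \cite[Sec.2.2]{Kra} and \cite{Sch55}, and order arguments replace fixed point theorems in \cite{ScTu}. Normalizing an orbit where its norm reaches a new maximum is a device of Bonsall \cite{Bon58}; our two-sided variant is of the kind known as P\'olya peaks \cite{DrSh}. The closest predecessor is \cite[Thm.5.1]{AGN}. There the cone is a sup-semilattice, the supremum of $v, Bv, \ldots, B^{m-1}v$ is a lower eigenvector, and a fixed point is obtained as in our last step if some lower eigenvector is {\em assumed} to have a bounded orbit. Propositions \ref{re:root} and \ref{re:peak} remove these two assumptions.

The proof of Theorem \ref{re:main} is self-contained and ends with Section \ref{sec:eigen}. Section \ref{sec:essential} is a supplement on essentially compact maps.

\section{Two facts about cones}

The norm need not be monotone. The usual substitute is the companion half-norm \cite{Thi14}
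\[
\psi(x) = \inf\{\|y\|;\ y \ge x\}, \qquad x \in X.
\]

\begin{lemma}
\label{re:psi}
The functional $\psi$ is continuous and homogeneous, and it is strictly positive on $X_+ \setminus \{0\}$. If $x \le y$, then $\psi(x) \le \|y\|$.
\end{lemma}

\begin{proof}
$\psi(x)$ is the distance from $x$ to the closed cone $-X_+$, which meets $X_+$ only in $0$. The last assertion holds by definition.
\end{proof}

\begin{lemma}
\label{re:monotone}
An increasing sequence in a compact subset of $X$ converges, and its limit dominates all its terms.
\end{lemma}

\begin{proof}
Since $X_+$ is closed, each cluster point dominates all terms and hence all cluster points. So there is only one cluster point.
\end{proof}

\section{Lower eigenvectors}
\label{sec:lower}

In this section and the next, $B: X_+ \to X_+$ is continuous, homogeneous and order preserving. Dividing $B$ by its cone spectral radius, we can assume that $\br_+(B) = 1$.

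\begin{proposition}
\label{re:power}
If $B^m$ is compact, there is some $v \in X_+ \setminus \{0\}$ with $B^m v \ge v$.
\end{proposition}

\begin{proof}
For $n \in \N$, set $A_n = (1 + \frac1n)B^m$. By (\ref{eq:radius}), $\|A_n^k\|_+ \ge (1 + \frac1n)^k$ for all $k$. So there is some $y_n \in X_+$ with $\|y_n\| \le 1/n$ whose orbit $(A_n^k y_n)_{k}$ leaves $U$. Let $z_n$ be the first point of this orbit outside $U$. Then $z_n \in A_n(U) \subseteq B^m(2U)$, so the closure of $\{z_n;\ n \in \N\}$ is a compact subset of $X_+ \setminus \{0\}$. By Lemma \ref{re:psi}, there is some $\delta \in (0,1)$ with $\psi(z_n) > \delta$ for all $n$.

For fixed $n$, define
\[
x_0 = 0, \qquad x_{k+1} = A_n x_k + y_n.
\]
By induction, $x_k \le x_{k+1}$ and $A_n^k y_n \le x_{k+1}$. So some $x_k$ dominates $z_n$ and has norm at least $\psi(z_n) > \delta$. Let $v_n$ be the first $x_k$ with norm larger than $\delta$. Its predecessor lies in $U$ and below $v_n$, whence
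\[
v_n - y_n \in B^m(2U), \qquad v_n \le A_n v_n + y_n.
\]
Since $B^m$ is compact and $y_n \to 0$, a subsequence of $(v_n)$ converges to some $v \in X_+$. Then $\|v\| \ge \delta$ and, by continuity, $v \le B^m v$.
\end{proof}

The next result is purely algebraic. It replaces the summation used for linear maps.

\begin{proposition}
\label{re:root}
Let $v \in X_+ \setminus \{0\}$ and $B^m v \ge v$. For each $\mu \in (0,1)$, there is some $x \in X_+ \setminus \{0\}$ with $Bx \ge \mu x$.
\end{proposition}

\begin{proof}
Set $w = v + Bv + \cdots + B^{m-1}v$ and define
\[
x_0 = 0, \qquad x_{n+1} = Bx_n + w.
\]
This sequence is increasing. We claim that
\begin{equation}
\label{eq:linear-growth}
x_n \ge n B^j v, \qquad j = 0, \ldots, m-1.
\end{equation}
This is clear for $n = 0$. If it holds for $n$, then $Bx_n \ge nB^j v$ for $j = 1, \ldots, m$, and also for $j = 0$ because $B^m v \ge v$. Adding $w \ge B^j v$ gives (\ref{eq:linear-growth}) for $n+1$.

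Summing (\ref{eq:linear-growth}) over $j$ yields $m x_n \ge n w$. So, for $n \ge 1$, we have $x_n \ne 0$ and
\[
Bx_n = x_{n+1} - w \ge x_n - w \ge \Big(1 - \frac{m}{n}\Big) x_n.
\]
Take $x = x_n$ with $n$ large.
\end{proof}

\section{Eigenvectors for power-compact maps}
\label{sec:eigen}

Every point on the orbit of a lower eigenvector is again a lower eigenvector. We select one at which the norm is nearly maximal in both time directions.

\begin{proposition}
\label{re:peak}
Let $m \in \N$ and $\mu \in (0,1)$, and let $Bx \ge \mu x$ for some $x \in X_+ \setminus \{0\}$. Then there is some $z \in B^m(\mu^{-2m}U)$ with
\begin{equation}
\label{eq:almost}
\|z\| = 1, \qquad Bz \ge \mu z, \qquad \|B^j z\| \le \mu^{-2j} \quad (j \in \Z_+).
\end{equation}
\end{proposition}

\begin{proof}
Set $a_j = \|B^j x\|$ and $\theta = \mu^2$. Since $B^j x \ge \mu^j x$, Lemma \ref{re:psi} gives $a_j \ge \mu^j \psi(x) > 0$. So $\theta^N/a_N \to 0$ as $N \to \infty$, and we can choose $N \ge m$ such that
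\begin{equation}
\label{eq:N}
\theta^{N-j} a_j < a_N, \qquad j = 0, \ldots, m-1.
\end{equation}
Since $\br_+(B) = 1$, the numbers $\theta^{|j-N|} a_j$ tend to $0$ as $j \to \infty$. Let their maximum be attained at $j = k$. By (\ref{eq:N}), $k \ge m$. By maximality and the triangle inequality,
\begin{equation}
\label{eq:peak}
a_j \le \theta^{|k-N| - |j-N|} a_k \le \theta^{-|j-k|} a_k, \qquad j \in \Z_+.
\end{equation}
Set $z = B^k x / a_k$. Then $\|z\| = 1$ and $Bz \ge \mu z$. For $j \ge k$, (\ref{eq:peak}) gives the last part of (\ref{eq:almost}). For $j = k - m$, it shows that $z \in B^m(\theta^{-m}U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{re:main}]
Choose $\mu_n \in (\frac12, 1)$ with $\mu_n \to 1$. By Propositions \ref{re:power}, \ref{re:root} and \ref{re:peak}, there are vectors in $B^m(4^m U)$ that satisfy (\ref{eq:almost}) with $\mu = \mu_n$. Since $B^m$ is compact, a subsequence of them converges to some $z \in X_+$. By continuity,
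\[
\|z\| = 1, \qquad Bz \ge z, \qquad \|B^j z\| \le 1 \quad (j \in \Z_+).
\]
So the orbit $(B^j z)$ is increasing, and it lies in $B^m(U)$ for $j \ge m$. By Lemma \ref{re:monotone}, it converges to some $v \ge z$. Then $v \ne 0$ and $Bv = v$, and we normalize $v$.
\end{proof}

\section{Essentially compact maps}
\label{sec:essential}

On a complete cone, the same proof works with less compactness. For bounded $S \subseteq X$, the Kuratowski measure $\alpha(S)$ is the infimum of all $d > 0$ such that finitely many sets of diameter at most $d$ cover $S$. It is monotone, homogeneous, and subadditive for sums of sets. It does not change if we add a point or take the convex hull, and it vanishes exactly on totally bounded sets \cite[Sec.7]{Dei}.

\begin{theorem}
\label{re:condensing}
Let $X_+$ be complete. Then the compactness of $B^m$ in Theorem \ref{re:main} can be replaced by the following assumption: there is some $c \in [0, \br_+(B)^m)$ such that $\alpha(B^m(S)) \le c\,\alpha(S)$ for all bounded $S \subseteq X_+$.
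\end{theorem}

\begin{proof}
Assume that $\br_+(B) = 1$ and fix $t > 1$ with $tc < 1$. Suppose that $S \subseteq X_+$ is bounded, $D$ is totally bounded, and
\begin{equation}
\label{eq:absorb}
S \subseteq \{s B^m p + d;\ 0 \le s \le t,\ p \in S,\ d \in D\}.
\end{equation}
Then $\alpha(S) \le tc\,\alpha(S)$, so $\alpha(S) = 0$ and $S$ has compact closure. We apply this wherever the compactness of $B^m$ was used.

(a) In Proposition \ref{re:power}, consider only those $n$ with $1 + \frac1n \le t$, and let $D$ consist of $0$ and the $y_n$. Collect, for all these $n$, the points $A_n^k y_n$ up to and including $z_n$. They form a bounded set that satisfies (\ref{eq:absorb}). So do the points $x_k$ up to and including $v_n$. Hence $\{z_n\}$ and $\{v_n\}$ have compact closure.

(b) In the proof of Theorem \ref{re:main}, choose the $\mu_n$ with $\mu_n^{-2m} \le t$. When applying Proposition \ref{re:peak} with $\mu = \mu_n$, take $N$ so large that (\ref{eq:N}) holds with right hand side $a_N/n$. By (\ref{eq:peak}), the points
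\[
p_j = \theta^{k-j} B^j x / a_k, \qquad j = 0, \ldots, k,
\]
lie in $U$. Further $p_k = z$, and $p_j = \theta^{-m} B^m p_{j-m}$ for $j \ge m$. By maximality, $a_N \le \theta^{N-k} a_k$. So $\|p_j\| \le \theta^{N-j} a_j/a_N < 1/n$ for $j < m$. Let $S$ be the set of all $p_j$ for all $n$, and let $D$ consist of $0$ and those $p_j$ with $j < m$. Then $D$ is compact and (\ref{eq:absorb}) holds. So the vectors $z$ have a convergent subsequence.

(c) The bounded orbit of the limit $z$ satisfies (\ref{eq:absorb}) with $D = \{0, z, Bz, \ldots, B^{m-1}z\}$.
\end{proof}

\begin{remark}
Theorems 7.3 and 7.4 of \cite{Thi13} concern maps with $B^m = K + L$, where $K$ is compact and $L$ is a bounded linear map with spectral radius $\br(L) < \br_+(B)^m$. Choose $c$ strictly between these two numbers. In the equivalent norm $\sup_{j \ge 0} c^{-j}\|L^j x\|$, the map $L$ has norm at most $c$, and so $\alpha(B^m(S)) \le c\,\alpha(S)$.

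Thus, if $L = 0$ or $X_+$ is complete, both theorems hold without normality, minihedrality, order bounds, monotone compactness or uniform continuity. We make no claim for $L \ne 0$ on an incomplete cone; the proofs in \cite{Thi13} apply a continuous inverse of $\lambda^m - L$, which an incomplete space need not provide. Nor do we treat the more general cone essential spectral radius of \cite{MPNu10}.
\end{remark}

\end{document}
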